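# Quasilinear singular PDEs with a single corrector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bailleul and Mouzard on the local well-posedness of the quasilinear generalised parabolic Anderson model on a closed manifold. We keep their infinite paracontrolled systems. All the correctors and commutators, with their iterated and refined versions, are replaced by one absolutely convergent series evaluated at a point. The only external input is the short time expansion of the heat kernel.

## 1 – Introduction

We study the quasilinear singular partial differential equation
$$\partial_tu-d(u)Au=f(u)\zeta,\qquad u(0)=u_0,\tag{1.1}$$
on a closed three-dimensional Riemannian manifold $M$. The operator $A=\sum_{i=1}^\ell A_i^2$ is elliptic and built from smooth vector fields. The functions $f,d$ are smooth, and $d$ ranges in a compact subset of $(0,\infty)$. The noise $\zeta$ has parabolic Hölder regularity $\alpha-2$ with $2/5<\alpha<1/2$, and $u_0\in C^{4\alpha}$. Bailleul and Mouzard [BM] proved that, once countably many multilinear functions of the noise are given with geometric bounds, (1.1) becomes for small times a contracting fixed point problem for a paracontrolled system. We give a self-contained proof of this result, stated as Theorem 8.

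Paracontrolled calculus originates in [GIP], and its high order version on manifolds was built in [BBF, BB]. Quasilinear equations were first solved for $\alpha>2/3$, by Otto and Weber [OW], Furlan and Gubinelli [FG], and Bailleul, Debussche and Hofmanová [BDH]. Gerencsér and Hairer [GH] and Bailleul, Hoshino and Kusuoka [BHK] treat the whole subcritical range on tori, on top of the reconstruction and Schauder theorems of regularity structures [H]. The proof in [BM] rests on the continuity theorems of [BB] and on a further family of correctors and commutators.

We read paracontrolled systems through their local expansions. On Euclidean space, the equivalence of the two descriptions is known from the works of Martin and Perkowski [MP], Bailleul and Hoshino [BH], Hoshino [Ho], and Bailleul and Moench [BMo]; see also [BrM]. Proposition 3 is the small part of this dictionary that we need. Our operator $I_\tau$ and our product and composition rules are modelled on [H], and the recursion (3.1) on [BH]. Freezing a coefficient at the point of evaluation is how correctors are estimated in [BB]. Subtracting the value of a coefficient before expanding a product, in order to stay below order two, comes from [OW]. We prove everything that we use from these sources.

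• Following [BDH, BM], pick a smooth function $\overline{u_0}$ close to $u_0$ and set
$$d_0=d(\overline{u_0}),\quad V_i=\sqrt{d_0}\,A_i,\quad L=-\sum_iV_i^2,\quad \mathscr L=\partial_t+L .$$
With $D_1=\sum_i(A_i\sqrt{d_0})V_i$ and $D_2=L$ one has $d_0A=-D_1-D_2$, so (1.1) reads
$$\mathscr Lu=f(u)\zeta+(\varepsilon-1)D_1u+\varepsilon D_2u,\qquad \varepsilon=1-d(u)/d(\overline{u_0}).\tag{1.2}$$

Here is the observation behind the proof. If $\widetilde{\mathsf P}$ is a paraproduct and $c,\tau$ are regular enough, then
$$(c\,\mathscr L\tau)(z)=\big(\mathscr L\widetilde{\mathsf P}_c\tau\big)(z)-\big(\mathscr L\widetilde{\mathsf P}_{c-c(z)}\tau\big)(z).$$
The last term is a series over scales. It converges as soon as the order of vanishing of $c-c(z)$ and the regularity of $\tau$ add up to more than $2$. For rougher objects, we subtract a whole local expansion instead of $c(z)$. The resulting corrector is a bounded function, and *this is all one needs to know about it*, because $\mathscr L^{-1}$ sends bounded functions into the space of remainders. No regularity estimate on correctors is needed, and no reconstruction theorem. After a change of units, one a priori bound then gives both the contraction and the continuity in the data.

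Our conventions differ from those of [BM] in four respects.

- The reference functions of [BM] come out of a computation that is partly left to the reader. We define them by one formula, (3.1).
- The fixed point map is quadratic in some unbounded unknowns, so it can only contract on bounded sets. This is also what the estimates of [BM] give. Our invariant ball absorbs every bounded set as $T\to0$, and we prove uniqueness in the whole space.
- We weight words by the geometric bound of Assumption (A) rather than by the norms of their letters, so the space does not move with the data. One exponent replaces the family $(\beta_a)$; see Remark 2.
- We use a more elementary heat semigroup paraproduct. Any non-anticipative paraproduct with $\widetilde{\mathsf P}_1=\mathrm{Id}$ and the block estimate (2.2) would do.

Section 2 sets up the calculus and Section 3 solves the equation. The kernel estimates are proved in Appendix A.

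**Notations.** *Functions live on $\mathcal M=(-\infty,T]\times M$ and do not depend on $t$ for $t\le0$. We write $Gv=\mathscr L^{-1}(\mathbf 1_{t>0}v)$, which vanishes for $t\le 0$, and $Pu_0=u_0-GLu_0$ for the free evolution. The parabolic distance is $\rho$.*

*We embed $M$ in $\mathbb R^N$, use the induced metric, and denote the coordinates by $X=(X_i)$. Gradients are $\mathbb R^N$-valued. A function $p_0+p_1\cdot X$ is called affine, with slope $p_1$. The symbol $\partial^m$ denotes any product of $\partial_t$ and components of $\nabla$ of parabolic order at most $m$.*

*For $0<\theta<1$, $\|v\|_\theta$ is the usual norm of the parabolic Hölder space $\mathcal C^\theta$. For $1<\theta<2$,*
$$\|v\|_\theta=\|v\|_\infty+\|\nabla v\|_{\theta-1}+\sup_{y\ne z}\frac{|v(y)-v(z)-\nabla v(z)\cdot(X(y)-X(z))|}{\rho(y,z)^\theta}.$$

## 2 – Paracontrolled calculus

Two conventions are in force in this section.

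**Units.** Let $r$ be the smallest power of $2$ with $r^2\ge T$. We measure lengths in the unit $r$ and times in the unit $r^2$, and rescale $X,\nabla,\rho,L,G$ and the Hölder norms accordingly. Only the resulting inequality $T\le1$ is used. We take $r$ below a threshold depending on $\overline{u_0}$. The constants implied by $\lesssim$ then depend neither on $r,T$ nor on $\overline{u_0}$.

**Scalars.** Functions may take their values in $\mathbb R$, or in the algebra $\mathbb K_\eta=\mathbb R^2$ with componentwise operations and norm
$$|(a,a')|=|a|+|a-a'|/\eta,\qquad 0<\eta\le1 .$$
This norm is submultiplicative, and a smooth function $g$, acting componentwise, satisfies $|g(a)|\le\|g\|_{C^1}(1+|a|)$. Our estimates use only these two facts, the triangle inequality, and Taylor's formula with integral remainder. They are therefore uniform in $\eta$. This elementary device turns bounds into Lipschitz bounds.

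### 2.1 Paraproducts

Let $\chi$ be a smooth probability density supported in $(1,2)$. For $j\ge0$ set $\lambda_j=2^{-j}$, $\chi_j(s)=4^j\chi(4^js)$, and
$$S_jv(t)=\int\chi_j(s)\,e^{-sL}v(t-s)\,ds,\qquad\Delta_j=S_{j+1}-S_j .$$
For $\tau$ vanishing for $t\le0$, define
$$\widetilde{\mathsf P}_c\tau=\sum_{j\ge0}\mathsf B_j(c,\tau),\qquad\mathsf B_j(c,\tau)=S_jc\;\Delta_j\tau.\tag{2.1}$$
The intertwined paraproduct is $\mathsf P_c=\mathscr L\widetilde{\mathsf P}_cG$. Since $T\le1$ we have $S_0\tau=0$, so $\widetilde{\mathsf P}_1\tau=\tau$. For the same reason, blocks at larger scales would vanish, so (2.1) does not depend on the unit $r$. All these operators only look into the past.

**Lemma 1.** *Let $\kappa,\theta\in(0,2)\setminus\{1\}$, and let $\tau$ vanish for $t\le0$, with $\|\tau\|_\kappa\le1$.*

*(a) One has $\|\widetilde{\mathsf P}_c\tau\|_\kappa\lesssim\|c\|_\infty$. If $|c|\le\rho(\cdot,z)^s$ with $0\le s\le3$, then*
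$$|\partial^m\mathsf B_j(c,\tau)(y)|\lesssim\lambda_j^{\kappa-m}\big(\lambda_j+\rho(y,z)\big)^s,\qquad m\le3.\tag{2.2}$$

*(b) If moreover $s+\kappa=\theta$, then $|\widetilde{\mathsf P}_c\tau-p|\lesssim\rho(\cdot,z)^\theta$ for an affine function $p$. Its slope is $0$ if $\theta<1$, and $\sum_j\nabla\mathsf B_j(c,\tau)(z)=O(1)$ if $\theta>1$.*

*(c) Let $v$ be a function bounded by $1$, or a distribution vanishing for $t\le0$. Assume that for every $z$ one can write*
$$v=p+R_0+GDR_1+GLR_2+GR_3 ,$$
*where $p$ is affine with slope at most $1$, $|R_0|,|R_2|\le\rho(\cdot,z)^\theta$, and $|R_3|\le1$. The term $GDR_1$ is allowed only if $\theta>1$, with $D$ a vector field of $C^1$ norm $\lesssim1$ and $|R_1|\le\rho(\cdot,z)^{\theta-1}$. Then $\|v\|_\theta\lesssim1$. In particular*
$$\|Gv\|_\theta\lesssim\|v\|_\infty,\qquad\|GLv\|_\theta\lesssim\|v\|_\theta .$$

The proof is in Appendix A.

### 2.2 Paracontrolled systems and their local expansions

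Fix $\gamma\in(2-\alpha,4\alpha]$. The relevant exponents are ordered as follows:
$$\alpha<2\alpha<1<3\alpha<1+\alpha<\gamma\le4\alpha<1+2\alpha<2<\gamma+\alpha\le5\alpha<1+3\alpha.\tag{2.3}$$
Let $\mathscr T$ be a countable alphabet of functions vanishing for $t\le0$. Each letter has a homogeneity $|\tau|\in\{\alpha,2\alpha,3\alpha,1+\alpha\}$, and $\|\tau\|_{|\tau|}\lesssim1$ uniformly. Let $\mathscr T_1$ be the set of letters of homogeneity $\alpha$. Homogeneities add under concatenation. Let $\mathscr A$ be the set of words of homogeneity less than $\gamma$, including the empty word $\emptyset$.

**Definition 2.** *Let $\theta=\gamma-|b|$ for some $b\in\mathscr A$. A **system of order** $\theta$ is a family $\widehat u=(u_a)_{a\in\mathscr A,\,|a|<\theta}$ such that*
$$u_a=\sum_{|a\tau|<\theta}\widetilde{\mathsf P}_{u_{a\tau}}\tau+u_a^\sharp,\qquad\|\widehat u\|_\theta:=\sum_a\|u_a^\sharp\|_{\theta-|a|}<\infty .$$

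By Lemma 1(a), the remainders can be chosen freely and determine the system. We identify a system with its remainders, so systems form a Banach space. We write $u=u_\emptyset$, and regard a function of $\mathcal C^\theta$ as a system whose other remainders vanish. The shifted family $\widehat u^{(a)}=(u_{ab})_b$ is a system of order $\theta-|a|$, and $\sum_a\|\widehat u^{(a)}\|_{\theta-|a|}\le4\|\widehat u\|_\theta$.

We need some vocabulary for local expansions. Let $E$ be a countable set of symbols with homogeneities. For $F=\sum_eF_e(y,z)\,e$, write $F=O(\rho^\theta)$ if
$$[F]_\theta:=\sum_e\sup_{y\ne z}\rho(y,z)^{|e|-\theta}|F_e(y,z)|\lesssim1 .$$
Here $y$ is the running point and $z$ the base point. A **section** is a function $c=\sum_ec_e(y)e$. A **frame** is a family of sections $Z_z^e$ such that $Z_z^e(z)=e$, the difference $Z_z^e-e$ only involves symbols of smaller homogeneity, and $Z^e_z=O(\rho^{|e|})$ uniformly in $e$.

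Given a frame, the section $c$ **frozen at** $z$ is $c^z=\sum_ec_e(z)Z_z^e$. We call $c$ **coherent of order** $\theta$ if it only involves symbols with $|e|<\theta$ and
$$\|c\|_\theta:=\sum_e\|c_e\|_\infty+[c-c^z]_\theta<\infty .$$
The following facts are immediate for sections with $\sum_e\|c_e\|_\infty\lesssim1$.

- **(F1)** If $c$ only involves $|e|<\theta$, then $c$ and $c^z$ are $O(\rho^\theta)$ in the region $\rho\ge1$. So coherence need only be checked for $\rho\le1$.
- **(F2)** If $c$ only involves $|e|\ge\theta$, then $c$ and $c^z$ are $O(\rho^\theta)$ in the region $\rho\le1$. So the projection $\pi_{\theta}$ on homogeneities less than $\theta$ turns a coherent section of higher order into a coherent section of order $\theta$.
- **(F3)** By (F2), the components $c_e$ of a coherent section are Hölder continuous, with summable norms. The exponent is the gap between $|e|$ and the next homogeneity, or the order if there is none.

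Add symbols $\mathsf X_i$ of homogeneity $1$, and let $\overline{\mathscr A}$ consist of $\mathscr A$, the $\mathsf X_i$, and the $\tau\mathsf X_i$ with $\tau\in\mathscr T_1$. We build a frame on $\overline{\mathscr A}$. For a section $c$, set
$$I_\tau c=(\widetilde{\mathsf P}_{c_\emptyset}\tau)\,\emptyset+\sum_bc_b\,\tau b+(I_\tau c)_{\mathsf X}\cdot\mathsf X,$$
$$(I_\tau c)_{\mathsf X}(y)=\sum_j\nabla\mathsf B_j\Big(c_\emptyset-\sum_{|\tau b|<1}c_b(y)(Z_y^b)_\emptyset\,,\ \tau\Big)(y).\tag{2.4}$$
The inner sum can only involve $b=\emptyset$ and $b=\sigma\in\mathscr T_1$, for which $(Z^b_y)_\emptyset$ is $1$ and $\sigma-\sigma(y)$. If $c$ has order $s$ and $s+|\tau|<1$, the $\mathsf X$-component is set to $0$. Define
$$Z^\emptyset=\emptyset,\qquad Z^{\mathsf X_i}=X_i\,\emptyset+\mathsf X_i,\qquad Z^{\tau b}=I_\tau Z^b .$$
The series (2.4) vanishes for $c=Z^b$ when $|\tau b|<1$, so $Z^a$ equals $a$ plus symbols of smaller homogeneity. Hence there is a unique finite combination $Z_z^a$ of the $Z^b$ with $Z_z^a(z)=a$. Its coefficients are polynomials in the components of the $Z^b(z)$.

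Summable combinations of the $Z_z^a$ are called **flat**. A flat section is determined by its value at any one point, that is, $F^y=F$ for all $y$. With $\mathrm{Aff}_zF=F_\emptyset(z)Z_z^\emptyset+F_{\mathsf X}(z)\cdot Z_z^{\mathsf X}$, we thus have
$$Z_z^{\tau b}=I_\tau Z_z^b-\mathrm{Aff}_z\,I_\tau Z_z^b .\tag{2.5}$$
For $v\in\mathcal C^\theta$ put $Jv=v\,\emptyset+\mathbf 1_{\theta>1}\nabla v\cdot\mathsf X$. To a system $\widehat u$ we attach, by induction on its order, the section
$$U=Ju^\sharp_\emptyset+\sum_\tau I_\tau U^{(\tau)},$$
where $U^{(a)}$ is the section of $\widehat u^{(a)}$. Its component on $a\in\mathscr A$ is $u_a$.

**Proposition 3.** *(a) The $Z_z^a$ are well defined and form a frame.*

*(b) If $\widehat u$ is a system of order $\theta$, then $U$ is coherent of order $\theta$ and $\|U\|_\theta\lesssim\|\widehat u\|_\theta$.*

*(c) Conversely, if $c$ is coherent of order $\theta=\gamma-|b|$, with $b\in\mathscr A$, then $(c_a)_{a\in\mathscr A}$ is a system of order $\theta$ and norm $\lesssim\|c\|_\theta$.*

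**Proof –** Suppose that $Z^b_z=O(\rho^{|b|})$ is known for $|b|\le s$, and let $\theta=s+|\tau|\in(0,2)\setminus\{1\}$. Let $c$ only involve such words, with $|c_\emptyset-c_\emptyset^y|\lesssim\rho(\cdot,y)^s$ for all $y$. If $\theta>1$, the first argument of $\mathsf B_j$ in (2.4) is
$$(c_\emptyset-c_\emptyset^y)+\sum_{|\tau b|>1}c_b(y)(Z_y^b)_\emptyset ,$$
since $|\tau b|\neq1$. By (2.2), the $j$-th term of the series is at most a constant times
$$\lambda_j^{\theta-1}+\sum_{|\tau b|>1}|c_b(y)|\,\lambda_j^{|\tau b|-1}.\tag{2.6}$$
So the series converges, and its sum is $\lesssim 1+\sum_b|c_b(y)|$. We claim that
$$c=O(\rho^s)\quad\Longrightarrow\quad I_\tau c-\mathrm{Aff}_z\,I_\tau c=O(\rho^\theta),\tag{2.7}$$
where $c$ may depend on the base point $z$.

For the components $\tau b$ this is the hypothesis. If $\theta>1$, the inner sum in (2.4) vanishes at $y=z$, so $(I_\tau c)_{\mathsf X}(z)=\sum_j\nabla\mathsf B_j(c_\emptyset,\tau)(z)$. The $\emptyset$-component of (2.7) is therefore Lemma 1(b).

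It remains to show that $(I_\tau c)_{\mathsf X}(y)-(I_\tau c)_{\mathsf X}(z)=O(\rho^{\theta-1})$ when $\theta>1$, where $\rho=\rho(y,z)$. For $\lambda_j\le\rho$, use (2.6) at $y$ and at $z$, together with $|c_b|\lesssim\rho^{s-|b|}$. For $\lambda_j>\rho$, estimate (2.2) gives
$$|\nabla\mathsf B_j(c_\emptyset,\tau)(y)-\nabla\mathsf B_j(c_\emptyset,\tau)(z)|\lesssim\rho\,\lambda_j^{\theta-2},$$
$$|c_b(y)\,\nabla\mathsf B_j((Z_y^b)_\emptyset,\tau)(y)|\lesssim\rho^{s-|b|}\lambda_j^{|\tau b|-1}\qquad(|\tau b|<1).$$
In both ranges the bounds are summable in $b$, and the geometric series in $j$ add up to $O(\rho^{\theta-1})$. This proves (2.7).

(a) The bound is clear for $\emptyset$ and $\mathsf X_i$. It propagates by (2.5) and (2.7), applied to the flat section $c=Z_z^b$ with $s=|b|$.

(b) Argue by induction on the order. The bound on $\sum_a\|U_a\|_\infty$ follows from Lemma 1(a) and (2.6). Apply (2.7) to $c=U^{(\tau)}-(U^{(\tau)})^z$, for which $c-c^y=U^{(\tau)}-(U^{(\tau)})^y$. As $I_\tau$ preserves flatness, $I_\tau U^{(\tau)}$ is a flat section plus an $O(\rho^\theta)$ term vanishing at $z$. The same is true of $Ju_\emptyset^\sharp$, hence of $U$. The flat part has the value $U(z)$ at $z$, so it is $U^z$.

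(c) For any section, put $c_a^\sharp=c_a-\sum_\tau\widetilde{\mathsf P}_{c_{a\tau}}\tau$. By (2.5) and induction, $(Z_z^b)_a^\sharp$ is affine with bounded slope, and it vanishes unless $a$ is a prefix of $b$. Now
$$c_a^\sharp=(c^z)_a^\sharp+(c-c^z)_a-\sum_\tau\widetilde{\mathsf P}_{(c-c^z)_{a\tau}}\tau .$$
By Lemma 1(b), this is an affine function of bounded slope plus $O(\rho^{\theta-|a|})$, with constants summable in $a$. Conclude with Lemma 1(c). ▷

### 2.3 Products and composition

A **sentence** is a commutative product $e=a_1\odot\dots\odot a_m$ of nonempty words of $\overline{\mathscr A}$. The unit is $\emptyset$ and homogeneities add. Only boundedly many factors will occur. Since
$$[F\odot F']_{\theta+\theta'}\le[F]_\theta[F']_{\theta'},$$
the sections $Z_z^e=Z_z^{a_1}\odot\dots\odot Z_z^{a_m}$ form a frame, for which freezing commutes with products. Define $Z^e$ in the same way.

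Let $W$ be an $\mathbb R^2$-valued section of words with $W_\emptyset=w$, and let $g$ be smooth on $\mathbb R^2$. With $g_y$ the Taylor polynomial of degree $3$ of $g$ at $w(y)$, set
$$g[W](y)=\pi_\gamma\,g_y\big(W(y)\big).$$
Assume from now on that for $\tau,\sigma\in\mathscr T_1$ the alphabet contains the **bracket**
$$[\tau,\sigma]=\tau\cdot\sigma-\widetilde{\mathsf P}_\tau\sigma-\widetilde{\mathsf P}_\sigma\tau,\tag{2.8}$$
with homogeneity $2\alpha$. The dot is the pointwise product.

**Lemma 4.** *(a) For coherent sections of sentences, $\|\pi_\theta(c\odot c')\|_\theta\lesssim\|c\|_\theta\|c'\|_\theta$.*

*(b) If $\|W\|_\gamma\le R$, then $\|g[W]\|_\gamma\lesssim_R\|g\|_{C^5}$, the norm being taken on a ball that depends on $R$.*

*(c) Let $\theta=\gamma-|\tau|$ for a letter $\tau$. If $c$ is a coherent section of sentences of order $\theta$, then $c_\emptyset$ is the first element of a system of order $\theta$. This system depends linearly on $c$ and has norm $\lesssim\|c\|_\theta$.*

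**Proof –** By (F1) we may assume $\rho\le1$.

(a) Write $c\odot c'-c^z\odot c'^z=(c-c^z)\odot c'+c^z\odot(c'-c'^z)$ and use (F2).

(b) We have $|w(y)-w(z)|\lesssim\rho^\alpha$ by (F3), and $W(y)-w(y)\emptyset=O(\rho^\alpha)$ by (F2). For $m\le3$, the $m$-th derivatives of $g_z-g_y$ at $w(y)$ are $O(\rho^{(4-m)\alpha})$. Expanding this polynomial at $w(y)$ gives $(g_z-g_y)(W(y))=O(\rho^{4\alpha})$. Hence, modulo $O(\rho^\gamma)$,
$$g[W](y)\equiv g_y(W(y))\equiv g_z(W(y))\equiv g_z(W^z(y))\equiv g[W]^z(y).$$
The first and last steps use (F2). The third uses $W-W^z=O(\rho^\gamma)$.

(c) Since $\theta\le3\alpha$, the only sentences present that are not words are the $\tau\odot\sigma$ with $\tau,\sigma\in\mathscr T_1$. Let $q$ fix words and send $\tau\odot\sigma$ to $\tau\sigma+\sigma\tau+[\tau,\sigma]$; this is a quasi-shuffle product. By (2.8),
$$q(Z^\tau\odot Z^\sigma)=Z^{\tau\sigma}+Z^{\sigma\tau}+Z^{[\tau,\sigma]},$$
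as one sees by comparing components. So $q(Z^e_z)$ is flat with value $q(e)$ at $z$, which means that $q$ commutes with freezing. Thus $qc$ is a coherent section of words, and Proposition 3(c) applies. ▷

### 2.4 The corrector

**Lemma 5.** *Let $(\tau_e)_{e\in E}$ vanish for $t\le0$, with $|e|\in(0,2)\setminus\{1\}$ and $\|\tau_e\|_{|e|}\lesssim1$. If $F=O(\rho^\theta)$ with $2<\theta\le3$, the series*
$$\mathsf C(F;\tau)(z)=\sum_e\sum_j\Big(\mathscr L\,\mathsf B_j\big(F_e(\cdot,z),\tau_e\big)\Big)(z)$$
*converges absolutely and uniformly, and $\|\mathsf C(F;\tau)\|_\infty\lesssim[F]_\theta$.*

**Proof –** By (2.2) with $y=z$ and $m=2$, the sum over $e$ at scale $j$ is $\lesssim[F]_\theta\,\lambda_j^{\theta-2}$. ▷

The simplest case is Young's product. Let $\widetilde{\mathsf P}^J$ denote the sum of the blocks with $j<J$. If $c\in\mathcal C^h$ and $\tau\in\mathcal C^\kappa$ with $0<h<1$ and $h+\kappa>2$, then
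$$c\,\mathscr L\tau:=\lim_Jc\,\mathscr L\widetilde{\mathsf P}^J_1\tau=\mathscr L\widetilde{\mathsf P}_c\tau-\mathsf C\big(c(y)-c(z);\tau\big).\tag{2.9}$$
Therefore $\|G(c\,\mathscr L\tau)\|_\kappa\lesssim\|c\|_h\|\tau\|_\kappa$. This product extends the pointwise one, and is associative by continuity.

## 3 – Quasilinear generalised (PAM) equation

**Step 1. The reference functions.** We take the smallest sets of symbols that obey the following rules.

- A *forcing symbol* $\nu$ is either $\zeta$, of homogeneity $\alpha$, or $D_ib$ with $i\in\{1,2\}$. Here $b\in\overline{\mathscr A}$ starts with a letter of $\mathscr T$, and $|D_ib|:=|b|+2-i<\gamma$.
- A *reference symbol* is either a bracket $[\tau,\sigma]$ with $\tau,\sigma\in\mathscr T_1$, or a pair $\langle e,\nu\rangle$ made of a sentence and a forcing symbol, of homogeneity $|e|+|\nu|<2$. We write $\langle\nu\rangle$ for $\langle\emptyset,\nu\rangle$.
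- The alphabet $\mathscr T$ consists of the reference symbols of homogeneity less than $\gamma$.

The other reference symbols have homogeneity $4\alpha$ or $1+2\alpha$, and will only enter remainders. By (2.3), none of these sets depends on $\gamma$.

Let $D_i$ act linearly on words by $b\mapsto D_ib$, killing $\emptyset$ and the $\mathsf X_j$. Forcing symbols carry the frame $Z_z^\zeta=\zeta$ and $Z_z^{D_ib}=D_iZ_z^b$; define $Z^\nu$ likewise. Attach to them the distributions $\xi^\zeta=\zeta$ and $\xi^{D_ib}=D_i(Z^b)_\emptyset$. For a regular noise, the reference functions are defined recursively by (2.8) and
$$\sum_{e',\nu'}\widetilde{\mathsf P}_{(Z^e)_{e'}(Z^\nu)_{\nu'}}\langle e',\nu'\rangle=G\big((Z^e)_\emptyset\,\xi^\nu\big).\tag{3.1}$$
The top term on the left is $\langle e,\nu\rangle$ itself. For $\tau,\sigma\in\mathscr T_1$ this gives
$$\langle\zeta\rangle=G\zeta,\qquad\langle D_2\tau\rangle=GL\tau,$$
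$$\langle\tau,\zeta\rangle=G(\tau\cdot\zeta-\mathsf P_\tau\zeta),\qquad\langle\sigma,D_2\tau\rangle=G(\sigma\cdot L\tau-\mathsf P_\sigma L\tau),$$
which are the first reference functions of [BM].

For a rough noise, (3.1) still makes sense when $e=\emptyset$. An **enhancement** of $\zeta$ is any family of functions, indexed by the reference symbols and vanishing for $t\le0$, that satisfies (2.8) and the relations (3.1) with $e=\emptyset$. Let $n_\tau$ count the occurrences of $D_2=L$ in a symbol $\tau$.

**Assumption (A).** *There are constants $k\ge1$ and $C>1$ such that, on a fixed time interval and in the original units, $\|\tau\|_{\mathcal C^{|\tau|}}\le kC^{n_\tau}$ for every reference symbol $\tau$.*

Let $\mathcal S$ be the space of systems of order $\gamma$ with $\sum_aC^{n_a}\|u_a^\sharp\|_{\mathcal C^{\gamma-|a|}}<\infty$. We now normalise so that Section 2 applies. Give the elementary symbols the weights
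$$\omega(\zeta)=kr^\alpha,\qquad\omega(D_1)=r(1+\|D_1\|_{C^1}),\qquad\omega(D_2)=C,\qquad\omega(\mathsf X_i)=r,$$
and give any symbol the product of the weights occurring in it. Pass to the unit $r$. Divide $r^2\zeta$, $r^2D_1$, $r^2D_2$ and every reference function by its weight, and multiply $u_a$ by $\omega(a)$. All our formulas are homogeneous, so they keep their form.

Since $\omega(\tau)\ge kC^{n_\tau}r^{|\tau|}$ and $\tau$ vanishes for $t\le0$, we now have $\|\tau\|_{|\tau|}\lesssim1$. The norm $\|\cdot\|_\gamma$ of Definition 2 is, for fixed $T$, an equivalent norm on $\mathcal S$. The field $D_1$ has $C^1$ norm $\lesssim1$, we have $D_2=L/C$, and (1.2) becomes
$$\mathscr Lu=g_0\,\zeta+g_1D_1u+g_2D_2u,\qquad g_0=\omega(\zeta)f,\quad g_1=\omega(D_1)(\varepsilon-1),\quad g_2=C\varepsilon.\tag{3.2}$$
Each $g_i$ is a smooth function of $(u,\overline{u_0})$.

**Step 2. The right hand side.** Let $\widehat u\in\mathcal S$, and let $\xi$ be one of $\zeta,D_1u,D_2u$. Set
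$$\phi=\zeta\quad\text{if }\xi=\zeta,\qquad\qquad\phi=D_i\,\pi_{\gamma-2+i}U\quad\text{if }\xi=D_iu .$$
This is a section of forcing symbols. Define a function $v$ by
$$G\xi=\sum_\nu\widetilde{\mathsf P}_{\phi_\nu}\langle\nu\rangle+v .$$
Let $\widehat w$ be an $\mathbb R^2$-valued system of order $\gamma$, let $g$ be smooth, and put $c=g[W]$. Symbols $e\otimes\nu$ carry the product frame. With $\bar c=c-c_\emptyset(z)\emptyset$, set
$$\Theta=\pi_2(\bar c\otimes\phi)-\big(\pi_2(\bar c\otimes\phi)\big)^z .$$
Our definition of $G(g(w)\xi)$ is
$$\mathsf M_\emptyset=\sum_{e,\nu}\widetilde{\mathsf P}_{c_e\phi_\nu}\langle e,\nu\rangle+\widetilde{\mathsf P}_{c_\emptyset}v-G\Big\{\mathsf C\big(\Theta;\langle\cdot,\cdot\rangle\big)+\mathsf C\big(c_\emptyset(y)-c_\emptyset(z);v\big)\Big\}.\tag{3.3}$$
Put $\|\xi\|=1$ if $\xi=\zeta$, and $\|\xi\|=\|\widehat u-\overline{u_0}\|_\gamma+\|D_i\overline{u_0}\|_\infty$ if $\xi=D_iu$.

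**Proposition 6.** *If $\|\widehat w\|_\gamma\le R$, then (3.3) is the first element of a system $\mathsf M(g,\xi)$ of order $\gamma$, and*
$$\|\mathsf M(g,\xi)\|_\gamma\lesssim_R\|g\|_{C^7}\|\xi\| .$$
*This system is unchanged by an invertible linear change of the variables $w$.*

**Proof –** • *We have $\|\phi\|_\gamma+\|v\|_\gamma\lesssim\|\xi\|$.* For $\xi=\zeta$, the section $\phi$ is constant and $v=0$. For $\xi=D_iu$, the pair $(\phi,v)$ is linear in $\widehat u$, and equals $(0,GD_i\overline{u_0})$ for the system $\overline{u_0}$. So it suffices to bound it by $\|\widehat u\|_\gamma$.

For $\phi$, this follows from Proposition 3(b) and (F2). For $v$, fix $z$ and let $F=(\pi_{\gamma-2+i}U)^z$. By linearity, the relations (3.1) with $e=\emptyset$ give
$$\sum_\nu\widetilde{\mathsf P}_{(D_iF)_\nu}\langle\nu\rangle=GD_i(F_\emptyset-F_\emptyset^\sharp),$$
and $D_iF=\phi^z$. Therefore
$$v=GD_i(u-F_\emptyset)+GD_iF_\emptyset^\sharp-\sum_\nu\widetilde{\mathsf P}_{(\phi-\phi^z)_\nu}\langle\nu\rangle .$$
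Here $|u-F_\emptyset|\lesssim\rho^{\gamma-2+i}$, and $F_\emptyset^\sharp$ is affine with bounded slope, so $D_iF^\sharp_\emptyset$ is bounded. By Lemma 1(b), the last sum is an affine function of bounded slope plus $O(\rho^\gamma)$. Lemma 1(c) now bounds $\|v\|_\gamma$.

• *The remainder.* By Lemma 4(b), $c$ is coherent of order $\gamma$. For $\rho\le1$, both $\phi$ and $\bar c^z$ are $O(\rho^\alpha)$, by (F2). Hence
$$\bar c\otimes\phi-\bar c^z\otimes\phi^z=(c-c^z)\otimes\phi+\bar c^z\otimes(\phi-\phi^z)=O(\rho^{\gamma+\alpha}).$$
The symbols discarded by $\pi_2$ contain a $\zeta$, so they have homogeneity at least $5\alpha\ge\gamma+\alpha$. By (F1) and (F2), $\Theta=O(\rho^{\gamma+\alpha})$.

Since $\gamma+\alpha>2$, Lemma 5 shows that both correctors in (3.3) are bounded. By Lemma 1(a) and (c), the sum of all the terms of (3.3), other than those where $\langle e,\nu\rangle$ is a letter, has $\mathcal C^\gamma$ norm $\lesssim_R\|g\|_{C^5}\|\xi\|$. This sum is the first remainder of $\mathsf M(g,\xi)$.

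• *The coefficients.* Brackets receive the coefficient $0$. For each letter $\langle e,\nu\rangle$, we must extend $c_e\phi_\nu$ to a system of order $\theta=\gamma-|e|-|\nu|$, with summable norms.

If $|e|+|\nu|=1+\alpha$, then $\theta<\alpha$ and such a system is just a function in $\mathcal C^\theta$. The pair $(|e|,|\nu|)$ is $(1,\alpha)$ or $(0,1+\alpha)$. The gaps in (F3) above the homogeneities $0,\alpha,1,1+\alpha$ are $\alpha,\alpha,3\alpha-1,\theta$. All are at least $\theta$, so (F3) gives the result.

Otherwise $e=a_1\odot\dots\odot a_m$ with $m\le2$ and $a_i\in\mathscr A$. Up to a symmetry factor,
$$c_e\phi_\nu=g^{(m)}(w)(w_{a_1},\dots,w_{a_m})\,\phi_\nu,$$
where $\phi_\nu$ is $1$ or $u_b$ with $\emptyset\neq b\in\mathscr A$. The factors are the $\emptyset$-components of the sections $g^{(m)}[W]$, $W^{(a_i)}$ and $U^{(b)}$, all coherent of order at least $\theta$. Multiply these sections, truncate at order $\theta$, and apply Lemma 4(a) and (c). The norms are summable, because
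$$\sum_a\|W^{(a)}\|_{\gamma-|a|}\lesssim R,\qquad\sum_{b\ne\emptyset}\|U^{(b)}\|_{\gamma-|b|}\lesssim\|\widehat u-\overline{u_0}\|_\gamma .$$

Finally, Taylor polynomials commute with linear changes of variables, which gives the last assertion. ▷

The next statement shows that (3.3) is indeed the product.

**Proposition 7.** *If $\zeta$ is bounded, then (2.8) and (3.1) define an enhancement that satisfies (A) for suitable $k,C$. For this enhancement and these constants, $\mathsf M_\emptyset=G(g(w)\xi)$, with Young's product.*

**Proof –** Let $h>0$ be the smallest gap in (F3), and fix $\kappa\in(2-h,2)$. Then $\kappa>1+2\alpha$. Work first in a fixed unit and without weights. Passing from $\tau$ to $\langle D_2\tau\rangle=GL\tau$ multiplies the $\mathcal C^\kappa$ norm by at most a constant $C>1$. Also $G\zeta\in\mathcal C^\kappa$. Every other reference function is a sum of boundedly many multilinear expressions in reference functions of smaller homogeneity. These expressions are bounded in $\mathcal C^\kappa$ by Lemma 1, (2.6) and (2.9), and each contains at most as many $D_2$'s as the symbol being defined. Induction on the finitely many homogeneities gives $\|\tau\|_\kappa\le kC^{n_\tau}$, hence (A).

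Keep only the blocks $j<J$ in (3.3). By the definitions of $\mathsf C$ and $\Theta$, the distribution $\mathscr L\mathsf M_\emptyset$ is the limit, as $J\to\infty$, of the functions
$$z\mapsto c_\emptyset(z)\,\mathscr L\Big\{\sum_\nu\widetilde{\mathsf P}^J_{\phi_\nu}\langle\nu\rangle+\widetilde{\mathsf P}_1^Jv\Big\}(z)+\sum_{\substack{e\ne\emptyset\\|e|+|\nu|<2}}c_e(z)\phi_\nu(z)\,\mathscr L\Big\{\sum_{e',\nu'}\widetilde{\mathsf P}^J_{(Z_z^e)_{e'}(Z_z^\nu)_{\nu'}}\langle e',\nu'\rangle\Big\}(z).$$
The first brace tends to $G\xi$ in $\mathcal C^{\gamma'}$ for every $\gamma'<\gamma$. So the first term tends to $g(w)\xi$.

In the second term, write
$$Z_z^e=\sum_{e''}\mu_{e''}(z)Z^{e''},\qquad Z_z^\nu=\sum_{\nu''}\mu'_{\nu''}(z)Z^{\nu''},$$
where the coefficients are $h$-Hölder in $z$. By (3.1) and the continuity of Young's product, the term indexed by $(e,\nu)$ tends to
$$c_e\phi_\nu\Big(\sum_{e''}\mu_{e''}(Z^{e''})_\emptyset\Big)\Big(\sum_{\nu''}\mu'_{\nu''}\xi^{\nu''}\Big).$$
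The middle factor is the function $z\mapsto(Z_z^e)_\emptyset(z)$, which is zero because $e\ne\emptyset$. The convergence is dominated in $(e,\nu)$, by (F3) and the $\mathcal C^\kappa$ bounds. ▷

**Step 3. The fixed point.** With $\widehat w=(\widehat u,\overline{u_0})$, define
$$\Phi(\widehat u)=Pu_0+\Lambda(\widehat u),\qquad\Lambda(\widehat u)=\mathsf M(g_0,\zeta)+\mathsf M(g_1,D_1u)+\mathsf M(g_2,D_2u).$$
In the original variables, $\Phi$ depends neither on $r$ nor on $\gamma$, and it commutes with restriction to a shorter time interval. A **solution** of (1.1) is a fixed point of $\Phi$. By Proposition 7, for a bounded noise with its canonical enhancement, a fixed point solves (1.1) with classically defined products.

At time $0$ all paraproducts vanish, so $u_a=u_a^\sharp$ and $U_{a\mathsf X}=\nabla u_a$. For $a\ne\emptyset$, the component $\Phi(\widehat u)_a$ only involves the $u_b$ and $U_{b\mathsf X}$ for which $b$ has fewer occurrences of $\zeta,D_1,D_2$ than $a$. The equation $\Phi(\widehat u)=\widehat u$ at time $0$ thus determines recursively initial values $h_a(u_0)$, with $h_\emptyset(u_0)=u_0$. The set
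$$\mathcal S(u_0)=\big\{\widehat u\in\mathcal S\ ;\ u_a^\sharp|_{t=0}=h_a(u_0)\ \text{for all }a\in\mathscr A\big\}$$
is closed, is stable under $\Phi$, and contains every fixed point.

**Theorem 8.** *Let $\gamma\in(2-\alpha,4\alpha]$, $u_0\in C^{4\alpha}$ and $C>1$. There are $\delta,\delta_0>0$, independent of $\overline{u_0}$ and $k$, with the following property. If $\|u_0-\overline{u_0}\|_\infty\le\delta_0$ and $T$ is small enough, then for every enhancement satisfying (A) with the constants $k,C$:*

1. *The map $\Phi$ is a contraction of the nonempty closed ball $\{\widehat u\in\mathcal S(u_0)\,;\,\|\widehat u-\overline{u_0}\|_\gamma\le\delta\}$. Any given bounded subset of $\mathcal S(u_0)$, restricted to $[0,T]$, lies in this ball for $T$ small enough.*
2. *Equation (1.1) has exactly one solution in $\mathcal S(u_0)$.*
3. *The solution $\widehat u\in\mathcal S$, and the function $u\in\mathcal C^\alpha$, are Lipschitz functions of the enhancement for the distance*
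$$\Delta=\sup_\tau\frac{\|\tau-\tau'\|_{\mathcal C^{|\tau|}}}{kC^{n_\tau}}.$$

**Proof –** • *One a priori bound.* Let $\delta\le1$, $\|u_0-\overline{u_0}\|_\infty\le1$ and $\|\widehat u-\overline{u_0}\|_\gamma\le3\delta$. Write $o(1)$ for quantities that tend to $0$ with $r$, uniformly in $\widehat u$ and in the enhancement. In our units, $\omega(\zeta)$, $\omega(D_1)$, $\|L\overline{u_0}\|_\infty$, and the gradients and Hölder seminorms of $u_0$ and $\overline{u_0}$, are all $o(1)$.

Apply Proposition 6 in the variables $\widehat w=\big(\delta^{-1}(\widehat u-\overline{u_0}),\overline{u_0}\big)$, whose norm is at most $\|u_0\|_\infty+5$ for small $r$. In these variables
$$\varepsilon=1-d(w_2+\delta w_1)/d(w_2)$$
has $C^7$ norm $\lesssim\delta$ on bounded sets. Moreover,
$$Pu_0-\overline{u_0}=(1-GL)(u_0-\overline{u_0})-GL\overline{u_0}.$$
We obtain
$$\|\Lambda(\widehat u)\|_\gamma\le KC\delta^2+o(1),\qquad\|Pu_0-\overline{u_0}\|_\gamma\le K\|u_0-\overline{u_0}\|_\infty+o(1),$$
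with $K\ge1$ independent of $\delta,r,k$ and $\overline{u_0}$. Choose $\delta=1/(16KC)$ and $\delta_0=\delta/(8K)$. For $r$ small enough,
$$\|\widehat u-\overline{u_0}\|_\gamma\le3\delta\quad\Longrightarrow\quad\|\Lambda(\widehat u)\|_\gamma\le\delta/8,\qquad\|\Phi(\widehat u)-\overline{u_0}\|_\gamma\le\delta/2.\tag{3.4}$$
We make these choices so that (3.4) holds for real and for $\mathbb K_\eta$-valued objects, for $\gamma$ and for an auxiliary exponent $\gamma'\in(2-\alpha,\gamma)$. The bound also holds on any shorter time interval, in the same unit $r$.

• *Contraction and continuity.* By (3.4), $\Phi$ preserves the ball $\mathcal B\subset\mathcal S$ of centre $\overline{u_0}$ and radius $\delta$. Take $\widehat u,\widehat u'\in\mathcal B$ and two enhancements at distance $\Delta\le2$, with associated maps $\Phi,\Phi'$. Set
$$\eta=\max\big(\|\widehat u-\widehat u'\|_\gamma/(2\delta),\ \Delta/2\big)\le1 ,$$
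and leave aside the trivial case $\eta=0$. The pair of enhancements is a $\mathbb K_\eta$-valued enhancement whose reference functions have norm $\lesssim1$. The pair $(\widehat u,\widehat u')$ is a $\mathbb K_\eta$-valued system within distance $3\delta$ of $\overline{u_0}$. All our operations act componentwise, so (3.4) over $\mathbb K_\eta$ yields
$$\|\Phi(\widehat u)-\Phi'(\widehat u')\|_\gamma\le\frac{\eta\delta}8\le\frac1{16}\|\widehat u-\widehat u'\|_\gamma+\frac\delta{16}\,\Delta .$$
Taking $\Delta=0$ shows that $\Phi$ is a contraction of $\mathcal B$. Its fixed point lies in $\mathcal S(u_0)$, so $\mathcal B\cap\mathcal S(u_0)$ is nonempty and invariant. For the two fixed points we get $\|\widehat u-\widehat u'\|_\gamma\le\delta\Delta/15$. Proposition 3(b) and (F3), over $\mathbb K_\eta$, then give $\|u-u'\|_\alpha\lesssim\Delta$.

Every nonempty word has weight $\omega(a)=O(r^\alpha)\,C^{n_a}$. So on a bounded subset of $\mathcal S(u_0)$ we have, uniformly, $\|\widehat u-\overline{u_0}\|_\gamma\le\delta_0+o(1)$. This completes the proof of points 1 and 3.

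• *Uniqueness.* Let $\widehat u\in\mathcal S(u_0)$ be any fixed point. For $0\le t\le T$, let $H(t)$ be the norm $\|\widehat u-\overline{u_0}\|_{\gamma'}$ computed on $(-\infty,t]\times M$, in the fixed unit $r$. Since $\gamma'<\gamma$, the Hölder quotients involved extend continuously by $0$ to the diagonal. By compactness and dominated convergence in $a$, the function $H$ is continuous.

The fixed point constructed above for the exponent $\gamma'$ has the same initial values as $\widehat u$, so $H(0)\le\delta/2$. By (3.4), $H(t)\le\delta$ implies $H(t)\le\delta/2$. Hence $H(T)\le\delta/2$. So $\widehat u$ lies in the ball of order $\gamma'$, where the fixed point is unique. ▷

**Remarks. 1.** *As in [BM], Assumption (A) is imposed on all reference functions, including those that are classically defined. For brackets and for the $\langle\nu\rangle$, the required regularity follows from that of their constituents. Indeed, for every $z$,*
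$$[\tau,\sigma]=(\tau-\tau(z))\cdot(\sigma-\sigma(z))-\widetilde{\mathsf P}_{\tau-\tau(z)}\sigma-\widetilde{\mathsf P}_{\sigma-\sigma(z)}\tau-\tau(z)\sigma(z),$$
*and Lemma 1 applies. For $\langle D_ib\rangle$, one applies Lemma 1 in the same way to the first identity in the proof of Proposition 6, with $F=Z_z^b$. As in [BM], we do not address the probabilistic construction of the other reference functions.*

**2.** *In [BM], the remainder $u_a^\sharp$ is measured with the exponent $3\alpha+\beta_a-|a|$, for finitely many values $\beta_a\in(2/5,\alpha)$. Such a space lies between our spaces with $\gamma=4\alpha$ and $\gamma=3\alpha+\min_a\beta_a$. Existence and continuity in the first, and uniqueness in the second, cover all these choices.*

**3.** *The function $\overline{u_0}$ need only be close to $u_0$ in the uniform norm, and the dimension of $M$ plays no role.*

## A – Kernel estimates

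Let $p_t(x,x')$ be the kernel of $e^{-tL}$, and let $\varrho$ be the distance of the metric defined by the principal symbol of $L$. We use the classical short time expansion [BGV, Theorem 2.30]. It states that there are smooth functions $\vartheta_i(x,x')$, supported near the diagonal, such that $p_t$ and any fixed number of its derivatives are approximated by
$$t^{-3/2}e^{-\varrho^2/4t}\sum_{i\le n}t^i\vartheta_i$$
up to any prescribed power of $t$, once $n$ is large enough. The value $\vartheta_0(x,x)$ depends only on the symbol at $x$.

In the unit $r$, this gives, for $0<t\le2$, $m\le5$, $i\le1$ and $0\le s\le3$,
$$\int_M|\partial^m\nabla_{x'}^ip_t(x,x')|\,\mathrm{dist}(x,x')^s\,dx'\lesssim t^{(s-m-i)/2}.\tag{A.1}$$
The leading contribution is that of the Gaussian kernel with coefficients frozen at $x$, which depends on $\overline{u_0}$ only through the bounds on $d$. The other contributions are smaller by a factor $O(r)$. So the constant is independent of $\overline{u_0}$ for $r$ small. For such $r$, the coefficients of $L$ and the function $LX$ are also uniformly bounded.

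**Proof of Lemma 1 –** • *Blocks.* Let $\psi_j(s)=\int_0^s(\chi_{j+1}-\chi_j)$. This is a fixed smooth function of $s/\lambda_j^2$, supported in $[\lambda_j^2/4,2\lambda_j^2]$. Set $K_jv(t)=\int\psi_j(s)e^{-sL}v(t-s)\,ds$. An integration by parts in $s$ gives
$$\Delta_j=K_j\mathscr L,\qquad\text{hence}\qquad\Delta_jG=K_j\mathbf 1_{t>0}.$$
If $|R|\le\rho(\cdot,z)^s$ and $m\le3$, then (A.1) yields
$$|\partial^mS_jR(y)|+\frac{|\partial^mK_jR(y)|}{\lambda_j^2}+\frac{|\partial^mK_jDR(y)|}{\lambda_j}+|\partial^mK_jLR(y)|\lesssim\frac{(\lambda_j+\rho(y,z))^s}{\lambda_j^m}.\tag{A.2}$$
For the last two terms, move $D$ onto the kernel by parts, and use $e^{-sL}L=-\partial_se^{-sL}$.

For an affine function $p$ of bounded slope, $\Delta_jp=K_jLp$ and $Lp$ is bounded. Apply (A.2) at $y=z$ to each term of the decomposition in (c). This gives
$$\|\partial^m\Delta_jv\|_\infty\lesssim\lambda_j^{\theta-m},\qquad m\le3.\tag{A.3}$$
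In particular $\|\partial^m\Delta_j\tau\|_\infty\lesssim\lambda_j^{\kappa-m}$. Leibniz's rule and (A.2) then give (2.2).

• *Summation.* Let smooth functions $b_j$ obey the bound (2.2) for $m\le2$, with $s+\kappa=\theta$. Put
$$p_j=b_j(z)+\mathbf 1_{\theta>1}\nabla b_j(z)\cdot(X-X(z)),\qquad\rho=\rho(y,z).$$
If $\lambda_j\le\rho$, bounding each term separately gives
$$|b_j(y)-p_j(y)|\lesssim\lambda_j^\kappa\rho^s+\mathbf 1_{\theta>1}\lambda_j^{\theta-1}\rho .$$
If $\lambda_j>\rho$, use Taylor's formula along a geodesic and then in time. The difference is $\lesssim\rho\lambda_j^{\theta-1}$ when $\theta<1$, and $\lesssim\rho^2\lambda_j^{\theta-2}$ when $\theta>1$. Summing over $j$ gives $|\sum_jb_j-\sum_jp_j|\lesssim\rho^\theta$, which is (b).

Suppose now that $s=0$ and that the bounds hold for $m\le3$. The argument then applies at every $z$, and also to $\nabla b_j$ when $\theta>1$. So $\|\sum_jb_j\|_\theta\lesssim1$. With $b_j=\mathsf B_j(c,\tau)$ this is the first bound of (a). With $b_j=\Delta_jv$ it gives (c), by (A.3), since $v=S_0v+\sum_j\Delta_jv$ and $S_0v$ is zero or has bounded derivatives.

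The two special cases of (c) follow by taking $R_3=v$ for the first. For the second, write $v=p+R_2$ with $p$ its Taylor expansion at $z$, and take $R_3=Lp$. ▷
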